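\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
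\newcommand{\gr}{r_{\mathrm{gen}}^{\perp}}
\newcommand{\mr}{r_{\max}^{\perp}}

\title{The generic orthogonal rank of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matrix of rank $r$ is a sum of $r$ pairwise orthogonal rank-one matrices. For tensors, asking for orthogonal summands can make a decomposition longer. The least possible length is the orthogonal rank. In this paper, we find the asymptotic value of the generic orthogonal rank, over the real and the complex numbers. For $n\times\cdots\times n$ tensors of any fixed order $d\geq 3$, it is $(\frac23+o(1))\,n^{d-1}$: almost every tensor needs this many summands, and this many suffice on an open set. In particular, orthogonality asymptotically doubles the generic rank in order three. For $n\times n\times 2$ tensors, we show that the generic orthogonal rank is $\frac43 n$ up to an additive constant.
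\end{abstract}

\maketitle

\section{Introduction}

The singular value decomposition shows that orthogonality comes for free in matrix decompositions: a matrix of rank $r$ is a sum of $r$ rank-one matrices that are orthogonal to one another. The same question can be asked for tensors. An \emph{orthogonal decomposition} of a tensor $\T$ is an expression $\T=x_1+\cdots+x_r$ with pairwise orthogonal rank-one summands, and the \emph{orthogonal rank} of $\T$ is the least length of such a decomposition \cite{Kol01}. Two rank-one tensors are orthogonal as soon as they are orthogonal in one factor. This factor can change from one pair of summands to the next.

\begin{Example}\label{ex:block}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Consider the $3\times3\times2$ tensors $x_i=b_i\otimes c_i\otimes a_i$ given by
\[
\begin{array}{c|ccc}
i & b_i & c_i & a_i\\ \hline
1 & e_1 & e_2-e_1 & (1,0)\\
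2 & e_3-e_2 & e_1 & (1,1)\\
3 & -e_3 & e_3-e_2 & (0,1)\\
4 & e_2-e_1 & -e_3 & (1,-1).
\end{array}
\]
They are pairwise orthogonal, since $b_1\perp b_2$, $b_3\perp b_4$, $c_2\perp c_3$, $c_4\perp c_1$, $a_1\perp a_3$ and $a_2\perp a_4$.
\end{Example}

The orthogonal rank is better behaved than the rank in some respects. It is lower semicontinuous, so best approximations of bounded orthogonal rank exist \cite{Zen23}. It also controls the quality of the best rank-one approximation. However, its size is much less understood. Li, Nakatsukasa, Soma and Uschmajew point out that estimating the largest orthogonal rank in a tensor space is an open problem \cite{LNSU18}.

Two bounds are standard. Splitting an $n\times\cdots\times n$ tensor of order $d$ into its fibers gives an orthogonal decomposition of length at most $n^{d-1}$. This is optimal for the orthogonal tensors of \cite{LNSU18}, but for $d\geq3$ and $n\geq2$ these exist only over $\R$ and for $n=2,4,8$. In the other direction, a parameter count shows that almost every tensor has rank, and hence orthogonal rank, at least $n^{d-1}/d$. For the usual rank the parameter count is asymptotically correct \cite{Lic85,AOP09}.

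We show that neither bound gives the generic orthogonal rank. Let $\K$ be $\R$ or $\CC$, and let $V=\K^{n_1}\otimes\cdots\otimes\K^{n_d}$ carry the Euclidean or Hermitian inner product. The \emph{generic orthogonal rank} $\gr(V)$ is the least $r$ for which the tensors of orthogonal rank at most $r$ fill out a nonempty open set. For the usual rank, the same definition gives the generic rank over $\CC$, whichever field we start from \cite{BT15}. We write $\mr(V)$ for the largest orthogonal rank in $V$.

Our main result is the asymptotic value of $\gr(V)$ for cubical formats. The constant does not depend on the order or on the field.

\begin{restatable}{Theorem}{cubical}\label{thm:cubical}
Fix $d\geq3$. The generic orthogonal rank of $(\K^n)^{\otimes d}$ is
\[
\frac23\,n^{d-1}+O\big(n^{d-4/3}\big).
\]
\end{restatable}

Thus the generic orthogonal rank is asymptotically $2d/3$ times the generic rank. The lower bound in Theorem~\ref{thm:cubical} is a special case of a bound for all formats.

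\begin{restatable}{Theorem}{lowerbound}\label{thm:lower}
For each $d\geq3$ there is a constant $C_d$ with the following property. If $n_1\geq\cdots\geq n_d$, then almost every tensor in $\K^{n_1}\otimes\cdots\otimes\K^{n_d}$ has orthogonal rank at least
\[
\frac{n_1n_2\cdots n_d}{n_1+\frac12n_2+C_d\,n_1^{2/3}}.
\]
\end{restatable}

It follows that $\mr(V)$ is asymptotic to $n_2\cdots n_d$ whenever $n_2=o(n_1)$, see Corollary~\ref{cor:max}. For cubical formats we do not determine $\mr(V)$ asymptotically. We place it between $(\frac23-o(1))n^{d-1}$ and $n^{d-1}$.

The upper bound in Theorem~\ref{thm:cubical} comes from tensors with two slices. For these, our two bounds differ by a constant.

\begin{restatable}{Theorem}{pencils}\label{thm:pencils}
For all $n\geq2$,
\[
\frac43\,n-1\;<\;\gr(\K^n\otimes\K^n\otimes\K^2)\;\leq\;\frac43\,n+22.
\]
\end{restatable}

Section~\ref{sec:decompositions} contains the definitions and two estimates for the rank of a subtensor of a general tensor. In Section~\ref{sec:freedom} we reveal the summands of a decomposition in a random order and count the parameters that each one adds. This proves Theorem~\ref{thm:lower}. In Section~\ref{sec:pencils} we deform a direct sum of copies of Example~\ref{ex:block}, and prove Theorems~\ref{thm:pencils} and~\ref{thm:cubical}.

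\section{Orthogonal decompositions}\label{sec:decompositions}

Let $V=\K^{n_1}\otimes\cdots\otimes\K^{n_d}$, with $d\geq3$ and $n_1\geq\cdots\geq n_d$. We write $N=n_1\cdots n_d$ and $[n]=\{1,\dots,n\}$. For complex vectors or tensors $x$ and $y$, let $(x,y)$ be the sum of the products of corresponding entries. This form is bilinear. The inner product is $\langle x,y\rangle=(x,\bar y)$, and $x\perp y$ means that $\langle x,y\rangle=0$. On rank-one tensors, both forms are products of the corresponding forms on the factors.

\begin{Definition}
Let $O_r\subseteq V$ be the set of sums of at most $r$ pairwise orthogonal rank-one tensors. The \emph{orthogonal rank} of $\T$ is the least $r$ with $\T\in O_r$. The number $\gr(V)$ is the least $r$ such that $O_r$ has nonempty interior, and $\mr(V)$ is the least $r$ such that $O_r=V$.
\end{Definition}

The set $O_r$ is semialgebraic. Hence it has nonempty interior if and only if it has positive measure, if and only if it is Zariski dense in the real vector space $V$. The fibers of a tensor along the first factor are pairwise orthogonal and have rank at most one, so
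\begin{equation}\label{eq:fiber}
\gr(V)\leq\mr(V)\leq n_2\cdots n_d.
\end{equation}
As for the rank of real tensors, values above the generic one can occur on open sets.

\begin{Example}\label{ex:typical}
Let $\|\T\|_\sigma$ be the maximum of $|\langle\T,x\rangle|$ over rank-one tensors $x$ of norm one. In an orthogonal decomposition $\T=\sum_{i=1}^rx_i$ we have $\|x_i\|^2=\langle\T,x_i\rangle\leq\|\T\|_\sigma\|x_i\|$. Therefore $r\geq\|\T\|^2/\|\T\|_\sigma^2$, see \cite{LNSU18}. Now let $n$ be even, and let $\T\in\R^n\otimes\R^n\otimes\R^2$ have as slices the identity matrix and a skew-symmetric orthogonal matrix. Then $\|\T\|^2=2n$ and $\|\T\|_\sigma=1$. By continuity and \eqref{eq:fiber}, every real tensor near $\T$ has orthogonal rank $2n$.
\end{Example}

\subsection{Subtensors of a general tensor}
Let $\T$ be a complex tensor and let $U=(U_1,\dots,U_d)$ be a tuple of nonzero subspaces $U_k\subseteq\CC^{n_k}$. We denote by $\T|_U$ the multilinear form
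\[
U_1\times\cdots\times U_d\to\CC,\qquad (w_1,\dots,w_d)\mapsto(\T,w_1\otimes\cdots\otimes w_d).
\]
Its rank is the least number of products of linear forms that sum to it. We need lower bounds on this rank that remain true when the subspaces are chosen after $\T$.

\begin{Lemma}\label{lemma:subtensors}
Suppose that the entries of $\T$ are algebraically independent over $\QQ$. Let $U$ be any tuple of nonzero subspaces, and let $u_k=\dim U_k$.
\begin{enumerate}
\item For any two factors $k_1\neq k_2$,
\[
\rank(\T|_U)\geq u_{k_1}+u_{k_2}-n_1-\Big(\sum_{k\neq k_1,k_2}(n_k-1)\Big)^{1/2}.
\]
\item We have
\[
\rank(\T|_U)\geq\frac{u_1\cdots u_d}{u_1+\cdots+u_d}-n_1.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a basis of each $\CC^{n_k}$ and evaluate $\T$ on the $N$ products of basis vectors. The entries of $\T$ are rational functions of these $N$ values and of the entries of the basis vectors. So these numbers together generate a field of transcendence degree at least $N$ over $\QQ$. We apply this to two choices of bases.

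For (1), pick a vector $w_k\in U_k$ with some entry equal to one, for each $k\neq k_1,k_2$. Complete it to a basis using standard basis vectors. Take the standard bases in the factors $k_1$ and $k_2$. The entries of the bases have transcendence degree at most $p=\sum_{k\neq k_1,k_2}(n_k-1)$. Contracting $\T$ with the vectors $w_k$ gives an $n_{k_1}\times n_{k_2}$ matrix $A$, whose entries are among the $N$ values. Write $\rank(A)=\min(n_{k_1},n_{k_2})-c$. The matrices of at most this rank form a variety defined over $\QQ$, of codimension at least $c^2$. Hence $N\leq p+N-c^2$, that is, $c\leq\sqrt p$. Restricting $A$ to $U_{k_1}\times U_{k_2}$ lowers its rank by at most $(n_{k_1}-u_{k_1})+(n_{k_2}-u_{k_2})$. The result is a contraction of $\T|_U$, so
\[
\rank(\T|_U)\geq u_{k_1}+u_{k_2}-\max(n_{k_1},n_{k_2})-\sqrt p.
\]

For (2), take the reduced echelon basis of each $U_k$ and complete it using standard basis vectors. The entries of the bases have transcendence degree at most $n_1\sum_ku_k$. Let $\rho=\rank(\T|_U)$. The $u_1\cdots u_d$ values of $\T|_U$ on the bases are polynomials, with integer coefficients, in $\rho\sum_ku_k$ numbers. Hence $N\leq(n_1+\rho)\sum_ku_k+N-u_1\cdots u_d$.
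\end{proof}

\section{Degrees of freedom of an orthogonal decomposition}\label{sec:freedom}

The goal of this section is Theorem~\ref{thm:lower}. We show that if a summand is still free to move in large subspaces, once some other summands are known, then it is algebraically dependent on many of the remaining ones. It therefore loses its freedom quickly as more summands are revealed. Conditioning on a random subset in this way is the idea behind the pinning lemma of information theory \cite{Mon08,RT12}. We use transcendence degree in place of entropy.

Throughout the section, $\T\in V$ is a tensor whose real coordinates are algebraically independent over $\QQ$. These are its $N$ entries if $\K=\R$, and the $2N$ real and imaginary parts of its entries if $\K=\CC$. Almost every tensor has this property. We fix an orthogonal decomposition $\T=\sum_{i=1}^rx_i$ with nonzero summands.

\subsection{Dependence between summands}
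To treat both fields at once, we define a list of rank-one tensors
\[
(y_1,\dots,y_\ell)=
\begin{cases}
(x_1,\dots,x_r) & \text{if }\K=\R,\\
(x_1,\dots,x_r,\bar x_1,\dots,\bar x_r) & \text{if }\K=\CC.
\end{cases}
\]
In the complex case, the $2N$ entries of $\T$ and $\overline{\T}$ are algebraically independent. We use only the following two properties of the list.
\begin{enumerate}
\item[(A)] The entries of $y_1,\dots,y_\ell$ generate a field of transcendence degree at least $\ell N/r$ over~$\QQ$.
\item[(B)] For each $i\in[\ell]$ there are an index $i^*$ and a set $J_i\subseteq[\ell]\setminus\{i\}$ such that $(y_i,y_j)=0$ for all $j\in J_i$, and the tensor $\T_i=y_{i^*}+\sum_{j\in J_i}y_j$ has algebraically independent entries.
\end{enumerate}
For (B) in the real case, take $i^*=i$ and $J_i=[r]\setminus\{i\}$. In the complex case, let $i^*$ be the position of $\bar y_i$ in the other half of the list, and let $J_i$ be the rest of that half. Then $\T_i$ is $\T$ or $\overline\T$.

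\begin{Definition}
For $S\subseteq[\ell]$, let $F_S\subseteq\CC$ be the algebraic closure of the field generated by the entries of the tensors $y_j$ with $j\in S$. For $i\notin S$, the \emph{freedom of $i$ given $S$} is
\[
\varphi(i\mid S)=\trdeg\big(F_{S\cup\{i\}}/F_S\big).
\]
We denote by $\nu(i\mid S)$ the number of $j\notin S\cup\{i\}$ such that $\varphi(i\mid S\cup\{j\})<\varphi(i\mid S)$.
\end{Definition}

The freedom cannot increase when $S$ grows. For a tuple $U$ of nonzero subspaces, let
\[
\omega(U)=1+\sum_{k=1}^d(\dim U_k-1).
\]
This is the dimension of the set of rank-one tensors in $U_1\otimes\cdots\otimes U_d$. It is at most $dn_1$.

\begin{Lemma}\label{lemma:dependence}
For each $S\subseteq[\ell]$ and $i\notin S$, there is a tuple $U$ of nonzero subspaces such that
\[
\varphi(i\mid S)\leq\omega(U)\qquad\text{and}\qquad\nu(i\mid S)\geq\rank(\T_i|_U)-1.
\]
\end{Lemma}

\begin{proof}
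Write $y_i=\lambda\,v^{(1)}\otimes\cdots\otimes v^{(d)}$, where each $v^{(k)}$ has an entry equal to one. Then $\lambda$ and the entries of the $v^{(k)}$ generate the same field as the entries of $y_i$. Among the entries of $v^{(k)}$, choose a basis $t_{k,1}=1,t_{k,2},\dots,t_{k,u_k}$ of their span over $F_S$. Then
\[
v^{(k)}=\sum_{h=1}^{u_k}t_{k,h}\,w_{k,h}\qquad\text{with }w_{k,h}\in F_S^{\,n_k}.
\]
The vectors $w_{k,1},\dots,w_{k,u_k}$ form an identity matrix in the chosen coordinates, so their complex span $U_k$ has dimension $u_k$. The field $F_S(y_i)$ is generated over $F_S$ by $\lambda$ and the $t_{k,h}$ with $h\geq2$. This gives the first inequality.

Let $j\in J_i$ satisfy $\varphi(i\mid S\cup\{j\})=\varphi(i\mid S)$. This includes all $j\in J_i\cap S$. We claim that $y_j|_U=0$. The equality says that $F_S(y_i)$ and $F_{S\cup\{j\}}$ are algebraically independent (free) over $F_S$. Two extensions of an algebraically closed field that are free over it are linearly disjoint over it \cite[Chapter VIII, Theorem 4.12]{Lan02}. Hence, for each $k$, the numbers $t_{k,1},\dots,t_{k,u_k}$ remain linearly independent over $F_{S\cup\{j\}}$. Write $y_j=z^{(1)}\otimes\cdots\otimes z^{(d)}$, with entries in $F_{S\cup\{j\}}$. Since $(y_i,y_j)=0$, there is a factor $k$ in which
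\[
0=(v^{(k)},z^{(k)})=\sum_{h=1}^{u_k}t_{k,h}\,(w_{k,h},z^{(k)}).
\]
The coefficients $(w_{k,h},z^{(k)})$ lie in $F_{S\cup\{j\}}$, so they all vanish. Thus $z^{(k)}$ annihilates $U_k$, which proves the claim.

At most $\nu(i\mid S)$ indices of $J_i$ are not covered by the claim. Counting also $y_{i^*}$, we see that $\T_i|_U$ is a sum of at most $\nu(i\mid S)+1$ products of linear forms.
\end{proof}

\subsection{Averaging over orders}
Choose a uniformly random order of $[\ell]$ and, independently, a uniformly random $i\in[\ell]$. Let $S$ be the set of indices that precede $i$. Then $|S|$ is uniform on $\{0,\dots,\ell-1\}$ and, given its size, the pair $(i,S)$ is uniform among pairs with $i\notin S$. We write $\E$ for the expectation over $(i,S)$. Along any fixed order, the freedoms add up to $\trdeg(F_{[\ell]}/\QQ)$. So (A) gives
\begin{equation}\label{eq:chain}
\E[\varphi]\geq N/r.
\end{equation}
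For any function $\psi(i\mid S)$ of such pairs, define
\[
D\psi(i\mid S)=\sum_{j\notin S\cup\{i\}}\big(\psi(i\mid S)-\psi(i\mid S\cup\{j\})\big).
\]

\begin{Lemma}\label{lemma:average}
We have $\E[\psi]+\E[D\psi]=\frac1\ell\sum_{i=1}^\ell\psi(i\mid\varnothing)$.
\end{Lemma}

\begin{proof}
Let $\psi_s$ be the average of $\psi$ over the pairs with $|S|=s$. The average of $D\psi$ over these pairs is $(\ell-1-s)(\psi_s-\psi_{s+1})$ if $s\leq\ell-2$, and it is zero if $s=\ell-1$. Hence
\[
\ell\,\E[D\psi]=\sum_{s=0}^{\ell-2}(\ell-1-s)(\psi_s-\psi_{s+1})=\ell\psi_0-\sum_{s=0}^{\ell-1}\psi_s=\ell\psi_0-\ell\,\E[\psi].\qedhere
\]
\end{proof}

The next result turns lower bounds on the ranks of subtensors into a lower bound on $r$.

\begin{Proposition}\label{prop:criterion}
Let $\alpha,L>0$, and let $\beta$ be a positive integer. Suppose that, for every $i$ and every tuple $U$ of nonzero subspaces,
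\begin{enumerate}
\item $\rank(\T_i|_U)-1\geq\omega(U)-\alpha$, and
\item $\rank(\T_i|_U)-1\geq L$ if $\omega(U)>\beta$.
\end{enumerate}
Then
\[
\frac Nr\leq\frac{\alpha+\beta}{2}+\frac{(dn_1)^2}{L}.
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{lemma:dependence}, we always have $\varphi\leq dn_1$ and $\nu\geq\varphi-\alpha$, and we have $\nu\geq L$ when $\varphi>\beta$. Let $\theta$ be the probability that $\varphi>\beta$. Split the freedom as $\varphi=\varphi'+\varphi''$, where
\[
\varphi'=\min(\varphi,\beta),\qquad\varphi''=\max(\varphi-\beta,0).
\]
Neither part increases when $S$ grows, so $D\varphi'\geq0$ and $D\varphi''\geq0$.

If $\varphi>\beta$, then each index counted by $\nu$ lowers $\varphi''$ by at least one, so $D\varphi''\geq L$. Applying Lemma~\ref{lemma:average} to $\varphi''$ gives
\[
L\theta\leq\E[D\varphi'']\leq dn_1.
\]
If $\varphi\leq\beta$, then each index counted by $\nu$ lowers $\varphi'$ by at least one, so $D\varphi'\geq\varphi'-\alpha$. If $\varphi>\beta$, we still have $D\varphi'\geq0\geq\varphi'-\alpha-\beta$. Applying Lemma~\ref{lemma:average} to $\varphi'$ gives
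\[
\beta\geq\E[\varphi']+\E[D\varphi']\geq2\,\E[\varphi']-\alpha-\beta\theta.
\]
Finally, $\E[\varphi'']\leq(dn_1-\beta)\theta$. Adding the bounds for the two parts, we obtain
\[
\E[\varphi]\leq\frac{\alpha+\beta}{2}+\frac{\beta\theta}{2}+(dn_1-\beta)\theta\leq\frac{\alpha+\beta}{2}+\frac{(dn_1)^2}{L}.
\]
We conclude by \eqref{eq:chain}.
\end{proof}

\lowerbound*

\begin{proof}
By enlarging $C_d$, we may assume that $n_1$ is large in terms of $d$. Set $h=\lceil n_1^{2/3}\rceil$ and
\[
\alpha=n_1+dh+\sqrt{dn_1}+1,\qquad\beta=n_1+n_2+dh,\qquad L=\frac{h^2}{d}-n_1-1.
\]
For large $n_1$ we have $L\geq h^2/(2d)\geq dn_1$. We check the hypotheses of Proposition~\ref{prop:criterion}. By~(B), Lemma~\ref{lemma:subtensors} applies to each $\T_i$. Given $U$, let $u\geq u'\geq u''$ be the three largest of the dimensions $\dim U_k$.

If $u''\leq h$, then $\omega(U)\leq u+u'+dh\leq\beta$, so the second hypothesis is vacuous. The first holds because Lemma~\ref{lemma:subtensors}(1) gives
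\[
\rank(\T_i|_U)-1\geq u+u'-n_1-\sqrt{dn_1}-1\geq\omega(U)-\alpha.
\]
If $u''>h$, then both hypotheses hold, because Lemma~\ref{lemma:subtensors}(2) gives
\[
\rank(\T_i|_U)-1\geq\frac{uu'u''}{du}-n_1-1\geq L\geq\omega(U).
\]
Therefore
\[
\frac Nr\leq n_1+\frac{n_2}{2}+dh+\frac{\sqrt{dn_1}+1}{2}+\frac{2d^3n_1^2}{h^2}\leq n_1+\frac{n_2}{2}+C_d\,n_1^{2/3}.\qedhere
\]
\end{proof}

Together with \eqref{eq:fiber}, this bounds the maximal orthogonal rank from both sides.

\begin{Corollary}\label{cor:max}
Fix $d\geq3$ and let $n_1\to\infty$. Then
\[
\Big(\frac23-o(1)\Big)\,n_2\cdots n_d\leq\gr(V)\leq\mr(V)\leq n_2\cdots n_d.
\]
If $n_2=o(n_1)$, then both $\gr(V)$ and $\mr(V)$ equal $(1-o(1))\,n_2\cdots n_d$.
\end{Corollary}

\section{$n\times n\times2$ tensors}\label{sec:pencils}

We now construct an open set of $n\times n\times2$ tensors of orthogonal rank about $4n/3$. As in the study of unextendible product bases \cite{AL01}, we specify for each pair of summands a factor in which they are to be orthogonal. We then evaluate a Jacobian at a special decomposition where it splits into blocks, a technique used in \cite{RHST24} for decompositions whose summands are orthogonal in two factors. Our special decomposition is a direct sum of copies of Example~\ref{ex:block}, at widely separated scales. Summands from different copies are orthogonal in two factors there, and we keep only one of the two conditions when we deform.

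\subsection{The building block}
Let $a_i,b_i,c_i$ be the vectors of Example~\ref{ex:block}, with indices taken modulo~$4$. The vectors $b_i$ span $\K^3$ and sum to zero, so any three of them are independent. We have $c_{i+1}=b_i$. No two of the vectors $a_i$ are parallel, and $a_i\perp a_{i+2}$.

\begin{Lemma}\label{lemma:block}
Let $p_1,\dots,p_4,q_1,\dots,q_4\in\K^3$ satisfy
\begin{equation}\label{eq:kernel}
\sum_{i=1}^4(p_i\otimes c_i+b_i\otimes q_i)\otimes a_i=0.
\end{equation}
Suppose that one of the following conditions holds.
\begin{enumerate}
\item We have $p_i\perp b_j$ whenever $j$ is even and $i\neq j+2$.
\item We have $q_i\perp c_j$ whenever $j$ is odd and $i\neq j+2$.
\end{enumerate}
Then all the vectors $p_i$ and $q_i$ are zero.
\end{Lemma}

\begin{proof}
Let $\Lambda\subset\K^3\otimes\K^2$ be the span of the four tensors $b_j\otimes a_j$. Suppose that $p\otimes a_i=\sum_j\mu_j\,b_j\otimes a_j$. Contracting with $a_{i+2}$ gives a linear relation among the three vectors $b_j$ with $j\neq i$. So $\mu_j=0$ for $j\neq i$, and $p=\mu_ib_i$. This shows that the tensors $b_j\otimes a_j$ are independent, and that
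\begin{equation}\label{eq:parallel}
p\otimes a_i\in\Lambda\quad\Longrightarrow\quad p\in\K b_i.
\end{equation}

Assume (1). Group together the first and third factors in \eqref{eq:kernel} and reduce modulo $\Lambda$. Up to scale, the only relation among the $c_i$ is that they sum to zero. Hence the four tensors $p_i\otimes a_i$ are congruent modulo $\Lambda$. In particular, $p_1\otimes a_1-p_3\otimes a_3=\sum_j\mu_j\,b_j\otimes a_j$ for some scalars $\mu_j$. Since $a_2=a_1+a_3$ and $a_4=a_1-a_3$, this reads
\[
p_1=\mu_1b_1+\mu_2b_2+\mu_4b_4,\qquad p_3=-\mu_3b_3-\mu_2b_2+\mu_4b_4.
\]
The conditions $p_1\perp b_2$ and $p_3\perp b_4$ become
\[
2\mu_2-\mu_4=0,\qquad\mu_2+2\mu_4=0,
\]
so $\mu_2=\mu_4=0$. As $\langle b_1,b_4\rangle=\langle b_3,b_2\rangle=-1$, the conditions $p_1\perp b_4$ and $p_3\perp b_2$ now give $p_1=p_3=0$. It follows that $p_2\otimes a_2$ and $p_4\otimes a_4$ lie in $\Lambda$. By \eqref{eq:parallel} and the conditions $p_2\perp b_2$ and $p_4\perp b_4$, we get $p_2=p_4=0$. The independence of the tensors $b_j\otimes a_j$ then forces all $q_j$ to vanish.

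This argument used only that the $c_i$ span $\K^3$ and sum to zero, which lets us deduce the second case from it. Assume (2). The invertible map $A(x,y)=(x-y,x+y)$ satisfies $a_{i+1}=\kappa_iAa_i$ for some nonzero real numbers $\kappa_i$. Swap the first two factors in \eqref{eq:kernel}, shift the index by one, and apply $A^{-1}$ to the third factor. We obtain
\[
\sum_{i=1}^4(\tilde p_i\otimes b_{i+1}+b_i\otimes\tilde q_i)\otimes a_i=0,\qquad\text{where }\tilde p_i=\kappa_iq_{i+1},\quad\tilde q_i=\kappa_ip_{i+1}.
\]
The vectors $\tilde p_i$ satisfy (1), because $c_{j+1}=b_j$. So all $\tilde p_i$ and $\tilde q_i$ vanish.
\end{proof}

\subsection{Deforming a direct sum}
Let $n\geq9$, and write $n=3m+k$ with $k\in\{6,7,8\}$. Split the span $\K^{3m}$ of the first $3m$ coordinates of $\K^n$ into $m$ blocks $B_1,\dots,B_m$ of three coordinates each. For $v\in\K^3$, let $v^{(s)}$ be its copy in $B_s$. Set
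\[
V=\K^n\otimes\K^n\otimes\K^2,\qquad V_{st}=B_s\otimes B_t\otimes\K^2,\qquad V_0=\bigoplus_{s,t\in[m]}V_{st}.
\]

Our parameters are $8m$ vectors $b_{s,i},c_{s,i}\in\K^{3m}$, for $s\in[m]$ and $i\in[4]$. They give $4m$ tensors $b_{s,i}\otimes c_{s,i}\otimes a_i$, whose sum we denote by $\Sigma(b,c)\in V_0$. Let $\Gamma(b,c)$ be the list of the following inner products:
\begin{align}
&\langle b_{s,1},b_{s,2}\rangle,\ \langle b_{s,3},b_{s,4}\rangle,\ \langle c_{s,2},c_{s,3}\rangle,\ \langle c_{s,4},c_{s,1}\rangle&&\text{for all }s,\label{eq:inner}\\
&\langle b_{s,i},b_{t,j}\rangle&&\text{for }s<t,\ j\text{ even},\ i\neq j+2,\label{eq:crossb}\\
&\langle c_{s,i},c_{t,j}\rangle&&\text{for }s<t,\ j\text{ odd},\ i\neq j+2.\label{eq:crossc}
\end{align}
Any two summands not paired in this list are orthogonal in the third factor. Hence the $4m$ summands are pairwise orthogonal when $\Gamma(b,c)=0$. For $\varepsilon>0$, one zero of $\Gamma$ is
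\begin{equation}\label{eq:base}
b_{s,i}=\varepsilon^{m-s}\,b_i^{(s)},\qquad c_{s,i}=\varepsilon^{m-s}\,c_i^{(s)}.
\end{equation}

We view $(\Sigma,\Gamma)$ as a smooth map of real vector spaces. Its differential at \eqref{eq:base} is block diagonal, with blocks of two kinds.
\begin{itemize}
\item The \emph{$s$-block}. Its inputs are the $B_s$-components of the variations of $b_{s,i}$ and $c_{s,i}$. Its outputs are the $V_{ss}$-component of $\Sigma$ and the four inner products \eqref{eq:inner} for this $s$.
\item The \emph{$(s,t)$-block}, for $s<t$. Its inputs are the $B_t$-components of the variations of $b_{s,i}$ and $c_{s,i}$, and the $B_s$-components of the variations of $b_{t,j}$ and $c_{t,j}$. Its outputs are the components of $\Sigma$ in $V_{st}$ and $V_{ts}$, and the twelve inner products \eqref{eq:crossb} and \eqref{eq:crossc} for this pair.
\end{itemize}

\begin{Lemma}\label{lemma:offdiagonal}
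If $\varepsilon$ is small enough, then every $(s,t)$-block is invertible.
\end{Lemma}

\begin{proof}
The block has $48$ inputs and $18+18+12=48$ outputs in $\K$. Let $\sigma=\varepsilon^{m-s}$, $\tau=\varepsilon^{m-t}$ and $\delta=\sigma/\tau=\varepsilon^{t-s}$. Write the variations of $b_{s,i},c_{s,i}$ as $p_i^{(t)},q_i^{(t)}$, and the variations of $b_{t,j},c_{t,j}$ as $(\delta p_j')^{(s)},(\delta q_j')^{(s)}$, where $p_i,q_i,p_j',q_j'\in\K^3$. After dividing by $\sigma$, the outputs in $V_{ts}$ and $V_{st}$ are
\[
\sum_{i=1}^4(p_i\otimes c_i+b_i\otimes q_i')\otimes a_i\qquad\text{and}\qquad\sum_{i=1}^4(p_i'\otimes c_i+b_i\otimes q_i)\otimes a_i.
\]
After dividing by $\tau$, the outputs \eqref{eq:crossb} and \eqref{eq:crossc} are
\[
\langle p_i,b_j\rangle+\delta^2\langle b_i,p_j'\rangle\qquad\text{and}\qquad\langle q_i,c_j\rangle+\delta^2\langle c_i,q_j'\rangle.
\]
These formulas define an $\R$-linear map $\K^{48}\to\K^{48}$ that depends only on $\delta$, and does so continuously. Consider an element of its kernel at $\delta=0$. The vectors $(p_i,q_i')$ satisfy \eqref{eq:kernel} and condition~(1) of Lemma~\ref{lemma:block}. The vectors $(p_i',q_i)$ satisfy \eqref{eq:kernel} and condition~(2). So all of them vanish. The map is therefore invertible at $\delta=0$, and hence for all small $\delta$. Since $\delta\leq\varepsilon$ when $\varepsilon\leq1$, the statement follows.
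\end{proof}

The construction so far controls all of $V_0$ except for the diagonal blocks $V_{ss}$. A bounded number of further summands takes care of all these blocks at once.

\begin{Proposition}\label{prop:open}
The set $O_{4m+4k}\subseteq\K^n\otimes\K^n\otimes\K^2$ has nonempty interior.
\end{Proposition}

\begin{proof}
The complement $V_0^\perp$ is the orthogonal sum of the $2k$ spaces
\[
e_{3m+h}\otimes\K^n\otimes\K^2\qquad\text{and}\qquad\K^{3m}\otimes e_{3m+h}\otimes\K^2,\qquad h\in[k].
\]
Each is a space of matrices with two columns. By the singular value decomposition, every $\M\in V_0^\perp$ has an orthogonal decomposition with at most $4k$ summands, all in $V_0^\perp$. Let $G$ be the orthogonal or unitary group of $\K^n$, acting on the first factor of $V$. Consider the map
\[
\Psi(b,c,\M,g)=\big(g\cdot(\Sigma(b,c)+\M),\ \Gamma(b,c)\big),\qquad\M\in V_0^\perp,\quad g\in G.
\]
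If $(\T,0)$ is in the image of $\Psi$, then $\T\in O_{4m+4k}$. So it suffices to find a point with $\Gamma=0$ at which the differential of $\Psi$ is surjective.

Take $(b,c)$ as in \eqref{eq:base}, with $\varepsilon$ given by Lemma~\ref{lemma:offdiagonal}, and let $g$ be the identity. Let $E_1,\dots,E_6$ be a basis of $\K^3\otimes\K^2$, let $E_h^{(t)}$ be the copy of $E_h$ in $B_t\otimes\K^2$, and take
\[
\M=\sum_{h=1}^6e_{3m+h}\otimes\sum_{t=1}^mE_h^{(t)}.
\]
Let $I$ be the image of the differential at this point.

We first show that $I$ contains $V\times\{0\}$. Varying $\M$ gives $V_0^\perp\times\{0\}$, and Lemma~\ref{lemma:offdiagonal} gives $V_{st}\times\{0\}$ for all $s\neq t$. For $v\in B_s$ and $h\in[6]$, vary $g$ in the direction of the skew-adjoint matrix $ve_{3m+h}^*-e_{3m+h}v^*$. This does not change $\Gamma$. Modulo $V_0^\perp$, it changes the tensor by $v\otimes\sum_tE_h^{(t)}$. The terms with $t\neq s$ lie in the spaces $V_{st}$ already obtained, so $(v\otimes E_h^{(s)},0)\in I$. Every element of $V_{ss}$ is a sum of such tensors. Thus $V\times\{0\}\subseteq I$.

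It remains to check that the differential of $\Gamma$ is surjective. For the coordinates \eqref{eq:crossb} and \eqref{eq:crossc}, this follows from Lemma~\ref{lemma:offdiagonal}. The four coordinates \eqref{eq:inner} of an $s$-block involve four disjoint pairs of nonzero vectors in $B_s$. Each can be changed arbitrarily, by moving one vector of its pair in the direction of the other.
\end{proof}

\pencils*

\begin{proof}
For $n\leq8$, the upper bound follows from \eqref{eq:fiber}. For $n\geq9$, Proposition~\ref{prop:open} gives the bound $4m+4k=\frac43n+\frac83k\leq\frac43n+22$.

For the lower bound, we apply Proposition~\ref{prop:criterion}. A tuple $U$ with dimensions $u_1,u_2\leq n$ and $u_3\leq2$ has $\omega(U)\leq u_1+u_2\leq2n$. By Lemma~\ref{lemma:subtensors}(1), $\rank(\T_i|_U)\geq u_1+u_2-n-1$. So the hypotheses hold with $\alpha=n+2$, $\beta=2n$, and every $L$. Letting $L\to\infty$, we see that almost every tensor has orthogonal rank at least $4n^2/(3n+2)>\frac43n-1$.
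\end{proof}

\subsection{From two slices to cubical formats}
A cubical tensor can be cut into mutually orthogonal $n\times n\times2$ pieces. By Theorem~\ref{thm:lower}, nothing is lost asymptotically by decomposing each piece separately.

\cubical*

\begin{proof}
Theorem~\ref{thm:lower} gives the lower bound
\[
\frac{n^d}{\frac32n+C_dn^{2/3}}=\frac23\,n^{d-1}-O\big(n^{d-4/3}\big).
\]
For the upper bound, list the elements of $[n]^{d-2}$ along a Hamiltonian path of the grid, so that consecutive tuples differ in one position. Group them into consecutive pairs, with at most one tuple left over. The two standard basis tensors of $(\K^n)^{\otimes(d-2)}$ indexed by a pair span a plane $P$ whose nonzero elements all have rank one. Hence there is an isometry from $\K^n\otimes\K^n\otimes\K^2$ onto $\K^n\otimes\K^n\otimes P$ that sends rank-one tensors to rank-one tensors of order $d$.

The space $(\K^n)^{\otimes d}$ is the orthogonal sum of these $\lfloor n^{d-2}/2\rfloor$ subspaces and at most one space of $n\times n$ matrices. In each of the former, Theorem~\ref{thm:pencils} gives a nonempty open set of tensors with orthogonal decompositions of length at most $\frac43n+22$ inside that subspace. In the latter, $n$ summands always suffice. The product of these open sets is an open set of tensors of orthogonal rank at most
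\[
\frac{n^{d-2}}{2}\Big(\frac43n+22\Big)+n\leq\frac23\,n^{d-1}+12\,n^{d-2}.\qedhere
\]
\end{proof}

\begin{Remark}
Over $\CC$ one can also define orthogonality by the bilinear form $(\cdot,\cdot)$. The corresponding sets $O_r$ are constructible, so a single value of the orthogonal rank is taken on a dense Zariski open set. This value satisfies Theorems~\ref{thm:cubical} and~\ref{thm:pencils} as well. The upper bounds hold because an open set of real tensors is Zariski dense. The lower bounds hold because properties (A) and (B) are satisfied with $y_i=x_i$, as in the real case.
\end{Remark}

\subsection*{Open questions}
We have found the asymptotic value of the generic orthogonal rank for cubical formats. The maximal orthogonal rank of these formats is now known up to a factor of $\frac32+o(1)$, and its asymptotic value remains open. Example~\ref{ex:typical} and Theorem~\ref{thm:pencils} show that the factor $\frac32$ between the maximal and the generic value does occur for real $n\times n\times2$ tensors. We do not know whether there is such a gap for complex tensors, or for $n\times n\times n$ tensors. Our open set consists of tensors with blocks of very different sizes, so it would also be interesting to find the orthogonal rank of a tensor with independent Gaussian entries. Finally, Theorem~\ref{thm:lower} is asymptotically sharp for cubical formats and for formats with $n_2=o(n_1)$. We do not know the right constant when $n_2/n_1$ tends to a limit strictly between $0$ and $1$.

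\begin{thebibliography}{LNSU18}

\bibitem[AL01]{AL01}
N.~Alon and L.~Lov\'asz.
\newblock Unextendible product bases.
\newblock {\em J. Combin. Theory Ser. A}, 95:169--179, 2001.

\bibitem[AOP09]{AOP09}
H.~Abo, G.~Ottaviani, and C.~Peterson.
\newblock Induction for secant varieties of Segre varieties.
\newblock {\em Trans. Amer. Math. Soc.}, 361:767--792, 2009.

\bibitem[BT15]{BT15}
G.~Blekherman and Z.~Teitler.
\newblock On maximum, typical and generic ranks.
\newblock {\em Math. Ann.}, 362:1021--1031, 2015.

\bibitem[Kol01]{Kol01}
T.~G. Kolda.
\newblock Orthogonal tensor decompositions.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 23:243--255, 2001.

\bibitem[Lan02]{Lan02}
S.~Lang.
\newblock {\em Algebra}.
\newblock Graduate Texts in Mathematics 211. Springer, revised third edition, 2002.

\bibitem[Lic85]{Lic85}
T.~Lickteig.
\newblock Typical tensorial rank.
\newblock {\em Linear Algebra Appl.}, 69:95--120, 1985.

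\bibitem[LNSU18]{LNSU18}
Z.~Li, Y.~Nakatsukasa, T.~Soma, and A.~Uschmajew.
\newblock On orthogonal tensors and best rank-one approximation ratio.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 39:400--425, 2018.

\bibitem[Mon08]{Mon08}
A.~Montanari.
\newblock Estimating random variables from random sparse observations.
\newblock {\em European Trans. Telecommun.}, 19:385--403, 2008.

\bibitem[RHST24]{RHST24}
\'A.~Ribot, E.~Horobet, A.~Seigal, and E.~Teixeira Turatti.
\newblock Decomposing tensors via rank-one approximations.
\newblock arXiv:2411.15935, 2024.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
\newblock Approximating CSPs with global cardinality constraints using SDP hierarchies.
\newblock In {\em Proceedings of the 23rd ACM-SIAM Symposium on Discrete Algorithms}, pages 373--387, 2012.

\bibitem[Zen23]{Zen23}
C.~Zeng.
\newblock Rank properties and computational methods for orthogonal tensor decompositions.
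\newblock {\em J. Sci. Comput.}, 94, 2023. arXiv:2103.07053.

\end{thebibliography}

\end{document}
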